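\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\S}{\mathbb S}

\begin{document}

\title{Explicit $C^{1,1/2}$ isometric embeddings of polar caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Lellis and Inauen proved that a $C^{1,\alpha}$ isometric immersion of a spherical cap
which fixes the boundary circle must leave that circle at a prescribed angle if
$\alpha>\frac12$, and need not do so if $\alpha<\frac12$. We give a short elementary proof of
both statements. The first follows from one integration by parts. For the second we replace
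convex integration by an explicit formula, which also reaches the endpoint $\alpha=\frac12$,
lowers the codimension from $12$ to $5$ and yields embeddings that are smooth in the interior.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the role of the H\"older exponent $\frac12$ for isometric immersions with
prescribed boundary values. We write $e$ for the Euclidean metric of $\R^N$, $\langle\cdot,\cdot\rangle$
for the corresponding scalar product and $v^\sharp e$ for the pull-back of $e$ under a $C^1$ map $v$.
Thus $v:(\Sigma,g)\to\R^N$ is an isometric immersion when $v^\sharp e=g$.

If $v$ is smooth, the geodesic curvature of $\partial\Sigma$ can be read off from the image: it is
the component of the curvature vector of $v(\partial \Sigma)$ along the inner conormal.
De Lellis and Inauen \cite{DI} discovered that this rule survives in $C^{1,\alpha}$ for
$\alpha>\frac12$ and can be broken for $\alpha<\frac12$. Our purpose is to prove their theorem using
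nothing beyond calculus.

For $a\in\,]-1,1[$ let
\[
\Sigma_a=\{x\in\R^3:\ |x|=1,\ x_3\geq a\}
\]
and let $\sigma$ be the round metric on it. The boundary of $\Sigma_a$ is a circle of radius
$R:=\sqrt{1-a^2}$.

\begin{definition}
For $0<\alpha\leq1$ and $k\geq 1$, a map $v\in C^{1,\alpha}(\Sigma_a,\R^{2+k})$ belongs to
$\mathscr I^\alpha_k(\Sigma_a)$ if $v^\sharp e=\sigma$ and
\begin{equation}\label{e:bc}
v(x_1,x_2,a)=(x_1,x_2,0,\ldots,0)\qquad\text{on }\partial\Sigma_a\,.
\end{equation}
\end{definition}

Two unit vector fields are defined along the circle $v(\partial\Sigma_a)$. One is $Y=v_*X$, where $X$
is the inner unit normal of $\partial\Sigma_a$ in $\Sigma_a$. The other is
$Z=-R^{-1}(x_1,x_2,0,\ldots,0)$, which points to the center of the circle.

\begin{theorem}\label{t:criticality}
Let $-1<a<1$.
\begin{itemize}
\item[(a)] If $\alpha>\frac12$ and $k\geq1$, every $v\in\mathscr I^\alpha_k(\Sigma_a)$ satisfies
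$\langle Y,Z\rangle=a$.
\item[(b)] If $\alpha\leq\frac12$ and $k\geq5$, some $v\in\mathscr I^\alpha_k(\Sigma_a)$ satisfies
$\langle Y,Z\rangle>a$ along the whole boundary. It can be chosen to be an embedding which is
smooth in the interior of $\Sigma_a$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.2]{DI}, where the existence statement in (b) is obtained for
$\alpha<\frac12$, $0<a<1$ and $k\geq12$. To the best of our knowledge the case $\alpha=\frac12$ is new.

In \cite{DI}, part (a) is derived from a weak form of the Gauss formula, which requires a
distributional product of H\"older functions and the quadratic mollification estimate of Conti,
De Lellis and Sz\'ekelyhidi \cite{CDS}. Part (b) is derived from a general extension theorem, proved
by a Nash iteration \cite{Nash} in the refined form due to K\"all\'en \cite{Kallen}.
The closest later work is that of Cao and Inauen \cite{CI}, who treat one-sided neighborhoods of
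general hypersurfaces in $n$-manifolds, with target $\R^{n(n+2)}$ (hence $\R^8$ for surfaces).
They quote \cite{DI} for rigidity, and use convex integration to get flexibility for
$\alpha<\frac12$. For isometric extensions in codimension one, with lower regularity, see \cite{HW,CS}.

Our proof of (a) compares the speed of $v$ along the boundary with its speed along a nearby parallel.
The outcome is an exact formula for $\langle Y,Z\rangle-a$, valid for all $C^1$ isometric immersions
(Lemma \ref{l:defect}). The mechanism, a quadratic remainder which disappears above a critical exponent,
is the one behind \cite{CDS} and the commutator estimate of Constantin, E and Titi \cite{CET}, and the
formula is analogous to the energy defect of Duchon and Robert \cite{DR}. A different comparison of
lengths gives an obstruction to $C^1$ extensions in \cite{HW}.

The formula also suggests how to prove (b): on the parallel at distance $s$ from the boundary, $v$ has
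to oscillate with slope of order $\sqrt s$. As in \cite{HW,DI}, we first shorten the parallels. We then
give the missing length back with circles of radius about $s^{3/2}$, traversed about $s^{-1}$ times.
The number of turns must be an integer, so we alternate between two orthogonal planes and change it in
one plane while the other carries the length. This device is due to Blanu\v sa \cite{Blanusa}, who
used it to embed the hyperbolic plane in $\R^6$, and was adapted by Rozendorn \cite{Rozendorn} to
metrics of the form $ds^2+f(s)^2d\theta^2$. Oscillations which refine towards an edge are also familiar
from the theory of wrinkling, see for instance \cite{BK}. What we add is the observation that, run on
dyadic strips accumulating at the boundary, Blanu\v sa's device produces a $C^{1,1/2}$ map whose only
metric error is a function of $s$ times $ds^2$. A single quadrature removes such an error, so that
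there is nothing to iterate.

The construction depends on rotational symmetry. We bypass, and do not reprove, the two general tools
of \cite{DI} (Proposition 2.2 and Theorem 3.1 there), and we do not address the conjecture of \cite{DI}
that for $\alpha<\frac12$ codimension one suffices. Sections \ref{s:rigidity}--\ref{s:twist} contain the
whole proof of Theorem \ref{t:criticality} and rely on none of the works cited. The appendix is a
complement: it shows that every constant value of $\langle Y,Z\rangle$ in $[a,1]$ is attained.

\section{Rigidity: Proof of Theorem \ref{t:criticality} (a)}\label{s:rigidity}

\subsection{Preliminaries}
We identify $\R^2$ with $\C$ and $\S^1$ with $\R/2\pi\Z$, and we set
\[
L:=\arccos a\in\,]0,\pi[\,,\qquad \rho(s):=\sin(L-s)\,.
\]
Away from the north pole, $\Sigma_a$ is parametrized by
\begin{equation}\label{e:standard}
(s,\theta)\mapsto\big(\rho(s)e^{i\theta},\cos(L-s)\big)\,,\qquad (s,\theta)\in[0,L[\,\times\S^1\,,
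\end{equation}
where $s$ is the distance from the boundary. In these coordinates $X=\partial_s$ and
\begin{equation}\label{e:metric}
\sigma=ds^2+\rho^2d\theta^2\,,\qquad \rho(0)=R\,,\qquad\rho'(0)=-a\,,\qquad 1-(\rho')^2=\rho^2\,.
\end{equation}
Condition \eqref{e:bc} says that $v(0,\theta)=c(\theta):=(Re^{i\theta},0)$. We regard $Y$ and $Z$ as
functions of $\theta$, so that $Y=\partial_sv(0,\cdot)$ and $c''=RZ$.

\subsection{The defect formula}

\begin{lemma}\label{l:defect}
Let $v:\Sigma_a\to\R^{2+k}$ be a $C^1$ isometric immersion satisfying \eqref{e:bc}. Then for every
$\varphi\in C^1(\S^1)$
\begin{equation}\label{e:defect}
2R\int_{\S^1}\big(\langle Y,Z\rangle-a\big)\varphi\,d\theta
=\lim_{s\downarrow0}\frac1s\int_{\S^1}|\partial_\theta v(s,\theta)-\partial_\theta v(0,\theta)|^2\varphi\,d\theta\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $u(s,\theta):=v(s,\theta)-c(\theta)$. Since $|\partial_\theta v|=\rho$ and $|c'|=R$,
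\[
|\partial_\theta u|^2=\rho^2-R^2-2\langle c',\partial_\theta u\rangle\,.
\]
We multiply by $\varphi/s$, integrate over $\S^1$ and integrate the last term by parts:
\[
\frac1s\int_{\S^1}|\partial_\theta u|^2\varphi\,d\theta
=\frac{\rho(s)^2-R^2}{s}\int_{\S^1}\varphi\,d\theta
+2\int_{\S^1}\Big\langle\varphi'c'+R\varphi Z,\frac us\Big\rangle\,d\theta\,.
\]
As $s\downarrow0$ we have $(\rho(s)^2-R^2)/s\to-2Ra$, and $u/s\to Y$ uniformly because $v$ is $C^1$.
Finally, $\langle c',Y\rangle=\sigma(\partial_\theta,\partial_s)=0$, and \eqref{e:defect} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:criticality} (a)]
If $v\in C^{1,\alpha}$, the expression under the limit in \eqref{e:defect} is $O(s^{2\alpha-1})$, and it
tends to $0$ when $\alpha>\frac12$. Since $\varphi$ is arbitrary and $\langle Y,Z\rangle$ is continuous,
we conclude that $\langle Y,Z\rangle=a$.
\end{proof}

The same argument applies whenever $Dv$ has modulus of continuity $o(\sqrt t)$. The regularity in part
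(b) is therefore optimal even among general moduli of continuity.

\section{Flexibility: Proof of Theorem \ref{t:criticality} (b)}\label{s:flexibility}

The length to be given back to the parallels is supplied by the following proposition, which we prove
in Section \ref{s:twist}.

\begin{proposition}\label{p:twist}
Let $h\in C^\infty([0,\infty[)$ vanish on $[2,\infty[$. Then there are a map
$w\in C^{1,1/2}([0,\infty[\,\times\S^1,\R^4)$ and a Lipschitz function $q$ on $[0,\infty[$ such that
\begin{equation}\label{e:twist}
w^\sharp e=q(s)\,ds^2+s\,h(s)^2\,d\theta^2\,.
\end{equation}
Moreover $w$ is smooth on $\{s>0\}$, both $w$ and $Dw$ vanish on $\{s=0\}$, and $w(s,\cdot)=0$ whenever
$h(s)=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:criticality} (b)]
It is enough to treat $\alpha=\frac12$ and $k=5$, since $C^{1,1/2}\subset C^{1,\alpha}$ for
$\alpha\leq\frac12$ and we can append zero components to $v$.
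Fix a smooth $h$ with $h(0)=1$ and $h=0$ on $[\frac L2,\infty[$. As $\frac L2<2$, Proposition
\ref{p:twist} provides $w$ and $q$. Note that $q=|\partial_sw|^2$ is smooth for $s>0$, and that $w$ and
$q$ vanish for $s\geq\frac L2$. For $\varepsilon>0$ and $0\leq s<L$ we define
\begin{equation}\label{e:rz}
r(s):=\sqrt{\rho(s)^2-\varepsilon^2s\,h(s)^2}\,,\qquad
z(s):=\int_0^s\sqrt{1-r'(t)^2-\varepsilon^2q(t)}\;dt\,.
\end{equation}
On $[\frac L2,L[$ both radicands equal $\rho^2>0$, by \eqref{e:metric}. On $[0,\frac L2]$ the function
$\rho$ has a positive minimum, hence $r\to\rho$ in $C^1([0,\frac L2])$ as $\varepsilon\to0$, and both
radicands converge uniformly to $\rho^2$. We may thus fix $\varepsilon>0$ so small that they are positive
on $[0,L[$. The desired map is
\begin{equation}\label{e:v}
v(s,\theta):=\big(r(s)e^{i\theta},\,z(s),\,\varepsilon w(s,\theta)\big)\in\C\times\R\times\R^4=\R^7\,.
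\end{equation}

\emph{Regularity.} The function $r$ is smooth, while $z'$ is Lipschitz and is smooth for $s>0$. Hence $v$
is $C^{1,1/2}$ on $[0,L[\,\times\S^1$ and smooth for $s>0$. For $s\geq\frac L2$ we have $r=\rho$,
$z'=\rho=\frac{d}{ds}\cos(L-s)$ and $w=0$. There $v$ is a translate of the inclusion \eqref{e:standard},
so it extends smoothly and isometrically across the north pole.

\emph{Isometry.} By \eqref{e:twist} and \eqref{e:rz},
\[
v^\sharp e=\big((r')^2+(z')^2+\varepsilon^2q\big)\,ds^2+\big(r^2+\varepsilon^2s\,h^2\big)\,d\theta^2
=ds^2+\rho^2d\theta^2=\sigma\,.
\]

\emph{Injectivity.} The function $z$ is strictly increasing, so $v$ determines $s\in[0,L]$. For $s<L$ it
also determines $\theta$, because $r(s)>0$. As $\Sigma_a$ is compact, $v$ is an embedding.

\emph{Boundary values.} Since $r(0)=R$, $z(0)=0$ and $w(0,\cdot)=0$, condition \eqref{e:bc} holds.
Moreover $Y=(r'(0)e^{i\theta},z'(0),0)$ and $Z=(-e^{i\theta},0,0)$. Differentiating $r^2$ at $s=0$ gives
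$2Rr'(0)=-2Ra-\varepsilon^2$, and therefore
\[
\langle Y,Z\rangle=-r'(0)=a+\frac{\varepsilon^2}{2R}>a\,.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{p:twist}}\label{s:twist}

\subsection{Cutoff functions}
Let $\psi\in C^\infty(\R)$ be positive on $]1,4[$ and zero elsewhere. For $t>0$ set
$\chi(t):=\psi(t)\big(\sum_{j\in\Z}\psi(2^jt)^2\big)^{-1/2}$, and set $\chi(0):=0$. Then $\chi$ is smooth,
it vanishes outside $]1,4[$, and $\sum_{j\in\Z}\chi(2^js)^2=1$ for all $s>0$. If $s\leq2$ the terms with
$j<0$ are zero, whence
\begin{equation}\label{e:partition}
\sum_{j\geq0}\chi(2^js)^2=1\qquad\text{for }0<s\leq2\,.
\end{equation}

\subsection{The map}
For $j\geq0$ we define
\[
f_j(s):=2^{-j}\sqrt s\;h(s)\,\chi(2^js)\,,\qquad w_j(s,\theta):=f_j(s)\,e^{i2^j\theta}\,,
\]
and we set
\[
w:=\Big(\sum_{j\text{ even}}w_j\,,\ \sum_{j\text{ odd}}w_j\Big)\in\C^2=\R^4\,,\qquad
q:=\sum_{j\geq0}(f_j')^2\,.
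\]
The function $f_j$ and all its derivatives vanish outside $I_j:=\,]2^{-j},2^{2-j}[$. Distinct indices of
the same parity correspond to disjoint intervals. In particular each $s$ lies in at most two of the $I_j$.
The sums are locally finite on $\{s>0\}$, so $w$ is smooth there. Clearly $w(s,\cdot)=0$ if $s=0$ or
$h(s)=0$.

\subsection{Estimates}
We can write $f_j(s)=2^{-3j/2}h(s)F(2^js)$, where $F(t):=\sqrt t\,\chi(t)$ is smooth and compactly
supported. Hence, with constants $C$ independent of $j$,
\begin{equation}\label{e:bounds}
\sup|f_j^{(m)}|+\sup|D^mw_j|\leq C\,2^{(m-\frac32)j}\qquad\text{for }m=0,1,2\,.
\end{equation}
The cases $m=0,1$ show that the two series defining $w$ converge in $C^1$. Thus $w$ is $C^1$ up to
$\{s=0\}$, and $Dw=0$ there. The cases $m=1,2$ give, for any two points $x=(s,\theta)$ and
$y=(s',\theta')$,
\begin{align*}
|Dw_j(x)-Dw_j(y)|&\leq C\min\big\{2^{-j/2},\,2^{j/2}|x-y|\big\}\leq C|x-y|^{1/2}\,,\\
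|f_j'(s)^2-f_j'(s')^2|&\leq 2\sup|f_j'|\,\sup|f_j''|\,|s-s'|\leq C|s-s'|\,.
\end{align*}
The left hand sides are nonzero for at most four indices $j$, namely those for which $I_j$ contains $s$
or $s'$. Summing over $j$, we find that $w\in C^{1,1/2}$ and that $q$ is Lipschitz.

\subsection{Conclusion}
Since $f_j$ is real, $w_j^\sharp e=(f_j')^2ds^2+4^jf_j^2\,d\theta^2$. At any point, each of the two
components of $w$ has at most one summand with nonzero differential. No cross terms appear, and so
\[
w^\sharp e=\sum_{j\geq0}w_j^\sharp e=q(s)\,ds^2+s\,h(s)^2\sum_{j\geq0}\chi(2^js)^2\,d\theta^2\,.
\]
By \eqref{e:partition} the last sum equals $1$ wherever $s\,h(s)^2\neq0$. This proves \eqref{e:twist},
and completes the proof of Proposition \ref{p:twist} and of Theorem \ref{t:criticality}. \qed

\appendix

\section{The range of the boundary angle}

The maps built in \cite{DI} have $\langle Y,Z\rangle=1$, whereas in \eqref{e:v} we took
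$\langle Y,Z\rangle$ close to $a$. Theorem \ref{t:criticality} does not need more, but a finer choice of
$h$ gives all admissible constant values.

\begin{proposition}
Let $-1<a<1$ and $b\in\R$. An embedding $v\in\mathscr I^{1/2}_5(\Sigma_a)$ with
$\langle Y,Z\rangle\equiv b$ exists if and only if $a\leq b\leq1$.
\end{proposition}

\begin{proof}
The condition is necessary by Lemma \ref{l:defect} with $\varphi=1$, and because $Y$ and $Z$ are unit
vectors. For $b=a$ a translate of the inclusion will do, so assume $a<b\leq1$.

Fix a smooth nonincreasing $\beta$ on $[0,\infty[$ with $\beta(0)=1$, $\beta'(0)<0$ and $\beta=0$ on
$[1,\infty[$. Let $H(t):=\beta(K^{-1}\log(1+t))$, with $K$ so large that $t|H'(t)|\leq\frac{1+a}8$. Then
$H$ vanishes for $t\geq M:=e^K-1$, and $(1-H^2)/t$ has a positive lower bound $\kappa$ on $]0,M]$.
Consequently $G:=(tH^2)'=H^2+2tHH'$ satisfies
\begin{equation}\label{e:G}
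G(0)=1\,,\qquad-\frac{1+a}4\leq G(t)\leq1-\kappa t\quad\text{for }0\leq t\leq M\,.
\end{equation}
For a small $\tau>0$ with $M\tau\leq\frac L2$, put
\[
h(s):=\sqrt{2R(b-a)}\;H(s/\tau)\,,\qquad r(s):=\sqrt{\rho(s)^2-s\,h(s)^2}\,.
\]
On $[0,M\tau]$ we have $r^2=R^2+O(s)$, so $r$ is positive and smooth if $\tau$ is small. Here and below
the constants in $O(s)$ do not depend on $\tau$. From $-rr'=-\rho\rho'+R(b-a)G(s/\tau)$ we obtain
\[
-r'(s)=a+(b-a)\,G(s/\tau)+O(s)\qquad\text{on }[0,M\tau]\,.
\]
By \eqref{e:G} and $b-a\leq2$, it follows that $-r'(0)=b$ and
\[
-1+\frac{1+a}2-Cs\leq-r'(s)\leq1-\frac{(b-a)\kappa}{\tau}\,s+Cs\,.
\]
We can therefore fix $\tau$ so small that $|r'|\leq1-s$, and hence $1-(r')^2\geq s$, on $[0,M\tau]$.

Let $w$ and $q$ be given by Proposition \ref{p:twist} for this $h$, and choose a positive integer $N$ such
that $N^2$ exceeds the Lipschitz constant of $q$. Since $q(0)=0$, the Lipschitz function
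$P:=1-(r')^2-N^{-2}q$ is positive on $]0,M\tau]$. It equals $\rho^2$ on $[M\tau,L[$. In particular
$\sqrt P$ is $\frac12$-H\"older on $[0,L[$ and smooth on $]0,L[$. Define
\[
v(s,\theta):=\Big(r(s)e^{i\theta},\ \int_0^s\sqrt{P(t)}\,dt,\ \frac1Nw(s,N\theta)\Big)\,.
\]
The last block induces the metric $N^{-2}q\,ds^2+s\,h^2d\theta^2$, so $v^\sharp e=\sigma$. The extension
across the pole, the injectivity and \eqref{e:bc} are checked exactly as in Section \ref{s:flexibility}.
Thus $v\in\mathscr I^{1/2}_5(\Sigma_a)$ is an embedding with $\langle Y,Z\rangle=-r'(0)=b$.
\end{proof}

\end{document}
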